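# The sample complexity of nonconvex optimization with expectation constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, how many samples are needed to find an approximate KKT point when both the objective and the constraints are stochastic and nonconvex. For weakly convex problems, $O(\epsilon^{-4})$ stochastic subgradients and $O(\epsilon^{-2})$ noisy constraint values suffice, and both counts are optimal. The best previous total was $\tilde O(\epsilon^{-5})$. With a separate tolerance $\delta\in[\epsilon^2,\epsilon]$ for feasibility and complementarity, the optimal total is $\Theta(\epsilon^{-4}+\epsilon^{-1}\delta^{-2})$. Under mean-square smoothness it is $\Theta(\epsilon^{-1}\delta^{-2})$. The upper bounds use a Moreau envelope Lagrangian in which estimation error acts as a shift of the constraints. The lower bounds hold for all randomized algorithms.

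## 1. Problem and results

### 1.1 Setting

Consider
$$\min_{x\in X} f(x)\quad\text{subject to}\quad g(x)=(g_1(x),\dots,g_m(x))\le 0,$$
where $X\subseteq\mathbb R^d$ is a known closed convex set and $z_0\in X$ is given. Norms are Euclidean or spectral unless marked $F$ (Frobenius). We write $N_X$ for the normal cone and $\Pi$ for projection.

Fix $M,L,\Delta\ge1$ and $\nu\in(0,1]$. Constants in $O(\cdot)$ depend only on these four numbers.

**(A1) Functions.** On an open convex set containing $X$, the function $f$ and all functions $\langle y,g\rangle$ with $y\ge0$, $\|y\|\le1$ are finite and $L$-weakly convex. That is, they become convex after adding $\frac L2\|\cdot\|^2$. Let $\partial g(x)$ be the set of matrices whose $i$th row lies in $\partial g_i(x)$. For $x\in X$, all elements of $\partial f(x)$ and $\partial g(x)$ have norm at most $M$. Also $f(z_0)-\inf_Xf\le\Delta$ and $\|[g(z_0)]_+\|\le\Delta$.

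**(A2) Oracles.** Each call is made at a point $x\in X$ and uses fresh randomness.

- A *value call* returns $\hat g$ with mean $g(x)$ and $\mathbb E\|\hat g-g(x)\|^2\le M^2$.
- A *gradient call* returns $(\hat v,\hat J)$ with mean $(v,J)\in\partial f(x)\times\partial g(x)$ and $\mathbb E\|(\hat v,\hat J)-(v,J)\|_F^2\le M^2$.

We write $N_0$ and $N_1$ for the numbers of value and gradient calls.

**(A3) Error bound on the constraints.** For all $x\in X$ and $J\in\partial g(x)$,
$$\operatorname{dist}\big(0,\ J^\top[g(x)]_++N_X(x)\big)\ge\nu\,\|[g(x)]_+\|.$$

This is the usual regularity condition for nonconvex constraints [1, 6, 7]. It holds if $\sigma_{\min}(J^\top)\ge\nu$ at infeasible points and $X=\mathbb R^d$. It also holds for convex constraints on a bounded $X$ with a Slater point $\bar x$, as one sees by taking the inner product with $x-\bar x$. It allows linearly dependent gradients, so a smooth equality can be written as two inequalities. Section 6 treats a local version.

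We study three nested classes:

- $\mathcal W$: (A1)–(A3) hold.
- $\mathcal S$: in addition, $\nabla f$ and the Jacobian $\nabla g$ exist and are $L$-Lipschitz on $X$.
- $\mathcal M$: in addition, a gradient call may evaluate two points with the same randomness, and $\mathbb E\|(\hat v,\hat J)(x)-(\hat v,\hat J)(x')\|_F^2\le L^2\|x-x'\|^2$.

For $x\in X$ and $y\ge0$, define
$$\operatorname{stat}(x,y)=\operatorname{dist}\big(0,\partial f(x)+\partial g(x)^\top y+N_X(x)\big),\qquad \operatorname{feas}(x,y)=\|[g(x)]_+\|+\sum_i|y_ig_i(x)|.$$
A point $x\in X$ is an **$(\epsilon,\delta)$-solution** if some *witness* $(\hat x,\hat y)\in X\times\mathbb R^m_+$ satisfies
$$\|x-\hat x\|+\operatorname{stat}(\hat x,\hat y)\le\epsilon,\qquad \operatorname{feas}(\hat x,\hat y)\le\delta .$$
The case $\delta=\epsilon$ is the standard nearly $\epsilon$-KKT point of [4, 5]. The case $\delta=0$ requires an exactly feasible and complementary witness, as proximal point methods provide.

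### 1.2 Previous work

The best bounds I know for $\delta=\epsilon$ are below, with logarithmic factors omitted. Each assumes some constraint qualification.

| Reference | Setting | $N_1$ | $N_0$ |
|---|---|---|---|
| Ma–Lin–Yang [2]; Boob–Deng–Lan [3] | weakly convex | $\epsilon^{-6}$ | $\epsilon^{-6}$ |
| Liu–Xu [4] | weakly convex | $\epsilon^{-4}$ | $\epsilon^{-6}$ |
| Chen et al. [5] | weakly convex or smooth | $\epsilon^{-5}$ | $\epsilon^{-5}$ |
| **This paper** | $\mathcal W$, $\mathcal S$ | $\epsilon^{-4}$ | $\epsilon^{-2}$ |
| Li et al. [6]; Alacaoglu–Wright [7] | mean-square smooth, error bound | $\epsilon^{-5}$ | $\epsilon^{-5}$ |
| Shi–Wang, as reported in [8] | sample-wise smooth, strong MFCQ | $\epsilon^{-3}$ | $\epsilon^{-5}$ |
| **This paper** | $\mathcal M$ | $\epsilon^{-3}$ | $\epsilon^{-3}$ |

Better totals were known under additional structure:

- Huang, Zhang and Alacaoglu [9] obtain $O(\epsilon^{-4})$ for smooth objectives with stochastic *linear* constraints.
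- Cui et al. [8] obtain $O(\epsilon^{-3})$ for mean-square smooth equality constraints on $\mathbb R^d$. They assume Lipschitz Hessians and uniformly independent constraint gradients.
- Tang, Wang and Zhang [10] report $O(\epsilon^{-3})$ for a variance-reduced primal–dual method, with a KKT guarantee on compact polyhedra.

The lower bounds $\Omega(\epsilon^{-4})$ and $\Omega(\epsilon^{-3})$ for unconstrained problems are due to Arjevani et al. [11].

### 1.3 Results

**Theorem 1 (upper bounds).** Let $0<\epsilon\le1$ and $\epsilon^2\le\delta\le\epsilon$, and let $R$ be an integer in $[1,1/\epsilon]$. On $\mathcal W$ there is an algorithm with
$$N_0=O(R\,\delta^{-2}),\qquad N_1=O\big(\epsilon^{-4}+R^{-1}\epsilon^{-2}\delta^{-2}\big)$$
whose output $x$ has a random witness satisfying
$$\mathbb E\big(\|x-\hat x\|+\operatorname{stat}(\hat x,\hat y)\big)^2\le\epsilon^2,\qquad \mathbb E\min\{1,\operatorname{feas}(\hat x,\hat y)\}\le\delta .$$
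On $\mathcal S$ and $\mathcal M$ one can have $\hat x=x$, with $\hat y$ computed by the algorithm. On $\mathcal M$ the term $\epsilon^{-4}$ can be deleted. If $\|[g]_+\|\le\Delta$ on $X$, the truncation at $1$ can be deleted.

By Markov's inequality, running with $(\epsilon/10,\delta/10)$ gives an $(\epsilon,\delta)$-solution with probability at least $2/3$.

**Theorem 2 (lower bounds).** There is an absolute constant $c>0$ with the following property. Let $M,L\ge320$, $\nu\le1/2$, $\epsilon\le10^{-6}$ and $\epsilon^2\le\delta\le\epsilon$. Suppose a randomized algorithm with budgets $N_0,N_1$ finds an $(\epsilon,\delta)$-solution with probability at least $1/2$ on every instance of $\mathcal M$, for all $d$ and $m$. Then:

(a) $N_0\ge c\,\delta^{-2}$.

(b) $N_0/R+\epsilon^2R\,N_1\ge c\,\delta^{-2}$ for every integer $1\le R\le1/(400\epsilon)$.

(c) If it succeeds on all of $\mathcal S$, then also $N_1\ge c\,\epsilon^{-4}$.

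The hard instances have smooth convex constraints that satisfy Slater's condition.

**Corollary 3.** Take $M,L,\nu,\epsilon$ as in Theorem 2. Let $0\le\delta\le\epsilon$ and $\bar\delta=\max\{\delta,\epsilon^2\}$. The optimal value of $N_0+N_1$ for success probability $2/3$ is
$$\Theta\big(\epsilon^{-4}+\epsilon^{-1}\bar\delta^{-2}\big)\ \text{ on }\mathcal W\text{ and }\mathcal S,\qquad\quad \Theta\big(\epsilon^{-1}\bar\delta^{-2}\big)\ \text{ on }\mathcal M.$$

At the standard tolerance $\delta=\epsilon$, stochastic constraints therefore do not increase the order of the sample complexity. At $\delta=0$ they do: the complexity is $\Theta(\epsilon^{-5})$ in all three classes.

To my knowledge, the upper bounds on $\mathcal W$ and $\mathcal S$, the tight trade-off between $N_0$ and $N_1$, and the tight dependence on $\delta$ are new. On $\mathcal M$ with $\delta=\epsilon$, the exponent $3$ was known in the special settings above. Here it holds for any closed convex $X$ under (A3) alone.

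I do not optimize the dependence on $M,L,\Delta,\nu$. The hard instances for (a) and (b) have an unbounded $X$, and their $d$ and $m$ grow as $\epsilon\to0$.

### 1.4 Method and credit

Algorithm A shares its use of a proximal center with the Moreau envelope Lagrangian method of Huang, Lin and Xu [1], which builds on Zhang and Luo [12] and treats deterministic convex constraints. That method adds a proximal term to the plain Lagrangian, takes dual steps of constant size, and measures progress through the envelope at the proximal center. An error bound on the constraints replaces linear independence.

Our envelope depends on a second variable, the error $b$ in our estimate of $g$ at the center. Gradient calls give unbiased estimates of *differences* of $g$. Hence we can descend, without bias, on the problem with shifted constraints $g+b\le0$. The envelope is charged only when $b$ changes. The size of $b$ matters only at a few resets and at the end, where (A3) converts shifted stationarity into KKT accuracy.

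Several other ingredients are borrowed:

- Huber penalties were used for this problem in [4, 5].
- Sampling a gradient at a random point of a segment appears in [13, 14].
- Jacobian corrections to value estimates appear in [15].
- The estimator used on $\mathcal M$ is SPIDER [16].
- The lower bounds adapt the probabilistic zero-chains of [11].

## 2. The shifted penalty

Set
$$\Lambda=4M/\nu,\qquad \mu=\delta/\Lambda,\qquad \rho=L(1+\Lambda),\qquad p=4\rho\ge20 .$$
Let $D$ be a constant with $D\ge\Delta+\Lambda\|[g(z_0)]_+\|+4$, for example $(1+\Lambda)\Delta+4$. Let $T$ be the least multiple of $R$ with $T\ge pD/\epsilon^2$. Then
$$pD\le T\epsilon^2\le2pD,\qquad \Lambda\mu R\le1. \tag{1}$$

Let $Y=\{y\ge0:\|y\|\le\Lambda\}$ and
$$h(u)=\max_{y\in Y}\Big\{\langle y,u\rangle-\frac\mu2\|y\|^2\Big\}.$$
The function $h$ is convex, nonnegative and $\Lambda$-Lipschitz. Its gradient is $1/\mu$-Lipschitz, and
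$$\nabla h(u)=\Pi_Y(u/\mu)=\frac{[u]_+}{\max\{\mu,\|[u]_+\|/\Lambda\}},\qquad 0\le\Lambda\|[u]_+\|-h(u)\le\frac{\mu\Lambda^2}2 . \tag{2}$$

Our potentials are the shifted penalty and its Moreau envelope:
$$P(x,b)=f(x)+h(g(x)+b),\qquad V(z,b)=\min_{x\in X}\Big\{P(x,b)+\frac p2\|x-z\|^2\Big\}.$$
Each $\Psi\in\{P,V\}$ has three properties on $X\times\mathbb R^m$:

- $\inf_Xf\le\Psi\le P$.
- $\Psi(z,\cdot)$ is $\Lambda$-Lipschitz.
- $\Psi(z,\cdot)-\|\cdot\|^2/(2\mu)$ is concave.

For $V$, the last two hold because they are preserved under infima.

**Lemma 4.** Let $x\in X$, $b\in\mathbb R^m$ and $y=\nabla h(g(x)+b)$. Then
$$\operatorname{feas}(x,y)\le(1+\Lambda)\|[g(x)]_+\|+2\Lambda\|b\|.$$
If $\operatorname{stat}(x,y)\le M$, then also $\|[g(x)]_+\|\le\delta+(1+\Lambda)\|b\|$.

*Proof.* Let $a=[g(x)]_+$ and $a'=[g(x)+b]_+$, so that $\|a-a'\|\le\|b\|$. By (2), $y$ is a nonnegative multiple of $a'$. Hence
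$$\sum_i|y_ig_i(x)|\le\langle y,a'\rangle+\Lambda\|b\|\le\Lambda\|a\|+2\Lambda\|b\|,$$
which proves the first claim.

The second claim is immediate if $\|a'\|\le\mu\Lambda=\delta$. Otherwise $y=\Lambda a'/\|a'\|$. Subgradients of $f$ have norm at most $M$, so some $J\in\partial g(x)$ satisfies $\operatorname{dist}(0,J^\top y+N_X(x))\le2M$. Since $N_X(x)$ is a cone, rescaling gives
$$\operatorname{dist}(0,J^\top a'+N_X(x))\le\tfrac\nu2\|a'\|.$$
By (A3), $\nu\|a\|\le\frac\nu2(\|a\|+\|b\|)+M\|b\|$. Thus $\|a\|\le(1+2M/\nu)\|b\|\le(1+\Lambda)\|b\|$. ∎

## 3. Tracking the constraint values

For $z,x\in X$, draw $U$ uniformly from $[0,1]$ and make one gradient call at $z+U(x-z)$. Put $I(z,x)=\hat J\,(x-z)$. Then
$$\mathbb E\,I(z,x)=g(x)-g(z),\qquad \mathbb E\|I(z,x)\|^2\le2M^2\|x-z\|^2. \tag{3}$$
To see this, note that $s\mapsto g_i(z+s(x-z))$ is weakly convex on a neighborhood of $[0,1]$, hence absolutely continuous on $[0,1]$. Wherever it is differentiable, its derivative equals $\langle v,x-z\rangle$ for every subgradient $v$ of $g_i$ at that point. Integrating gives the mean. The second moment follows from (A1) and (A2).

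Both algorithms generate centers $z_0,\dots,z_T\in X$ and estimates $u_t$ of $g(z_t)$. Split $\{0,\dots,T-1\}$ into $R$ consecutive epochs of equal length.

> **Tracker.**
> 1. If $t$ starts an epoch, let $u_t$ be the mean of $\lceil M^2/\mu^2\rceil$ value calls at $z_t$.
> 2. After computing $z_{t+1}$, let $u'_{t+1}$ be $u_t$ plus the mean of $\lceil2M^2/(R\mu^2)\rceil$ fresh copies of $I(z_t,z_{t+1})$.
> 3. Unless $t+1$ starts an epoch, set $u_{t+1}=u'_{t+1}$.

The tracker uses $O(R\delta^{-2})$ value calls and $O(R^{-1}\epsilon^{-2}\delta^{-2})$ gradient calls. The algorithms make no other value calls. Write
$$b_t=u_t-g(z_t),\qquad d_t=z_{t+1}-z_t,\qquad Z=\sum_{t<T}\mathbb E\|d_t\|^2 .$$

**Lemma 5.** For any adaptive choice of centers with $Z<\infty$, and for $\Psi\in\{P,V\}$,
$$\frac1T\sum_{t<T}\mathbb E\|b_t\|^2\le\mu^2(1+Z), \tag{4}$$
$$\sum_{t<T}\mathbb E\big[\Psi(z_t,b_t)-\Psi(z_{t+1},b_t)\big]\le D+Z. \tag{5}$$

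*Proof.* Let $b'_{t+1}=u'_{t+1}-g(z_{t+1})$. Condition on the history up to the choice of $z_{t+1}$. By (3), the increment $b'_{t+1}-b_t$ has mean zero and second moment at most $R\mu^2\|d_t\|^2$.

Let $Z_e$ be the contribution of epoch $e$ to $Z$. Martingale increments are orthogonal, so for $t$ in epoch $e$,
$$\mathbb E\|b_t\|^2\le\mathbb E\|b'_{t+1}\|^2\le\mu^2(1+RZ_e).$$
Averaging over $t$ gives (4).

Jensen's inequality for the concave function $\Psi(z_{t+1},\cdot)-\|\cdot\|^2/(2\mu)$ gives
$$\mathbb E\big[\Psi(z_{t+1},b'_{t+1})-\Psi(z_{t+1},b_t)\big]\le\frac{R\mu}2\,\mathbb E\|d_t\|^2\le\frac12\mathbb E\|d_t\|^2 .$$
The reset after epoch $e$ replaces $b'_{t+1}$ by $b_{t+1}$. It increases $\mathbb E\Psi$ by at most
$$\Lambda\,\mathbb E\big(\|b_{t+1}\|+\|b'_{t+1}\|\big)\le\Lambda\mu\big(2+\sqrt{RZ_e}\big).$$
By Cauchy–Schwarz and (1), all resets together cost at most $\Lambda\mu R(2+\sqrt Z)\le2+\sqrt Z$. Each of these bounds is nonnegative, so for every $T'\le T$,
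$$\sum_{t<T'}\mathbb E\big[\Psi(z_{t+1},b_{t+1})-\Psi(z_{t+1},b_t)\big]\le\frac Z2+2+\sqrt Z\le Z+3. \tag{6}$$
Finally,
$$\mathbb E\Psi(z_0,b_0)-\inf_Xf\le\Delta+\Lambda\|[g(z_0)]_+\|+\Lambda\mu\le D-3.$$
Telescoping $\Psi(z_t,b_t)$ and using (6) gives (5). ∎

## 4. Weakly convex problems

Fix a center $z$ and an estimate $u$, and let $b=u-g(z)$. The shifted Moreau envelope Lagrangian is
$$\ell(x,y)=f(x)+\langle y,g(x)+b\rangle-\frac\mu2\|y\|^2+\frac p2\|x-z\|^2,\qquad (x,y)\in X\times Y.$$
It is $(p/2)$-strongly convex in $x$ and concave in $y$, and $Y$ is compact. It therefore has a saddle point $(\hat x,\hat y)$. The point $\hat x$ attains $V(z,b)$, and $\hat y=\nabla h(g(\hat x)+b)$.

Put $r=\|z-\hat x\|$. Optimality in $x$ gives
$$\operatorname{stat}(\hat x,\hat y)\le pr. \tag{7}$$

Set
$$G=2M(1+\Lambda),\qquad K=\lceil5000G^2/\epsilon^2\rceil,\qquad \tau=\frac p{200M^2},\qquad \eta=\frac{25}{pK}.$$

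> **Step$(z,u)$.** Start from $x_1=z$ and $y_0=0$. For $k=1,\dots,K$:
> 1. Draw $w_k=I(z,x_k)$ and set $y_k=\Pi_Y\big((y_{k-1}+\tau(u+w_k))/(1+\tau\mu)\big)$.
> 2. Make a fresh gradient call at $x_k$ and set $s_k=\hat v+\hat J^\top y_k+p(x_k-z)$.
> 3. Set $x_{k+1}=\Pi_X(x_k-\eta s_k)$.
>
> Return $z^+=\frac1K\sum_{k=1}^Kx_k$.

The noise in the dual step is proportional to $\|x_k-z\|$. This is why the dual step size can be constant.

**Lemma 6.** Conditionally on $(z,u)$, we have $\mathbb E\|z^+-\hat x\|^2\le r^2/4+\epsilon^2/p^2$.

*Proof.* Let $A=\frac1K\sum_k\mathbb E\|x_k-\hat x\|^2$ and $A'=\frac1K\sum_k\mathbb E\|x_k-z\|^2$. Both are finite, and $A'\le2A+2r^2$.

*Dual steps.* Put $\zeta_k=g(x_k)-g(z)-w_k$, so that $g(x_k)+b=u+w_k+\zeta_k$. The point $y_k$ maximizes
$$\langle y,u+w_k\rangle-\frac\mu2\|y\|^2-\frac1{2\tau}\|y-y_{k-1}\|^2$$
over $Y$. Strong concavity and Young's inequality give
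$$\begin{aligned}\ell(x_k,\hat y)-\ell(x_k,y_k)&\le\frac{\|\hat y-y_{k-1}\|^2-\|\hat y-y_k\|^2-\|y_k-y_{k-1}\|^2}{2\tau}+\langle\zeta_k,\hat y-y_k\rangle\\&\le\frac{\|\hat y-y_{k-1}\|^2-\|\hat y-y_k\|^2}{2\tau}+\langle\zeta_k,\hat y-y_{k-1}\rangle+\frac\tau2\|\zeta_k\|^2 .\end{aligned}$$
The last inner product has mean zero. By (3),
$$\frac1K\sum_k\mathbb E\big[\ell(x_k,\hat y)-\ell(x_k,y_k)\big]\le\frac{\Lambda^2}{2\tau K}+\tau M^2A'. \tag{8}$$

*Primal steps.* Given the history through $y_k$, the vector $s_k$ is an unbiased subgradient of the convex function $\ell(\cdot,y_k)$ at $x_k$. Its second moment is at most $2G^2+2p^2\|x_k-z\|^2$. Summing the inequalities $\|x_{k+1}-\hat x\|^2\le\|x_k-\eta s_k-\hat x\|^2$ gives
$$\frac1K\sum_k\mathbb E\big[\ell(x_k,y_k)-\ell(\hat x,y_k)\big]\le\frac{r^2}{2\eta K}+\eta G^2+\eta p^2A'. \tag{9}$$

*Combination.* The saddle property and strong convexity give $\ell(x_k,\hat y)-\ell(\hat x,y_k)\ge\frac p4\|x_k-\hat x\|^2$. Add (8) and (9), and use $\tau M^2+\eta p^2\le p/100$ and $\Lambda M\le G/2$:
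$$\frac p4A\le\frac p{50}r^2+\frac{50G^2}{pK}+\frac p{50}(A+r^2).$$
Thus $0.23A\le0.04r^2+0.01\epsilon^2/p^2$. The claim follows because $\mathbb E\|z^+-\hat x\|^2\le A$. ∎

**Algorithm A.** Run the tracker with $z_{t+1}=\text{Step}(z_t,u_t)$. Output $x=z_t$ for an independent, uniformly random $t<T$.

The steps use $2KT=O(\epsilon^{-4})$ gradient calls.

**Analysis.** Let $\hat x_t,\hat y_t,r_t$ be the quantities above for $(z_t,u_t)$, and put $Q=\sum_{t<T}\mathbb Er_t^2$. Since $P(\cdot,b)$ is $(G/2)$-Lipschitz on $X$, we have $r_t\le G/p$. Hence $Q<\infty$.

Use $\hat x_t$ as a candidate in the definition of $V(z_{t+1},b_t)$. Lemma 6 then gives
$$\mathbb E\big[V(z_t,b_t)-V(z_{t+1},b_t)\big]\ge\frac p2\,\mathbb E\big[r_t^2-\|z_{t+1}-\hat x_t\|^2\big]\ge\frac{3p}8\mathbb Er_t^2-\frac{\epsilon^2}{2p}. \tag{10}$$
Lemma 6 also gives $Z\le\frac52Q+2T\epsilon^2/p^2$. By (5),
$$\frac{3p}8Q-\frac{T\epsilon^2}{2p}\le D+\frac52Q+\frac{2T\epsilon^2}{p^2}.$$
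Using $p\ge20$ and (1), we obtain $Q\le8T\epsilon^2/p^2$ and $Z\le44D/p$.

Let $(\hat x,\hat y,b)=(\hat x_t,\hat y_t,b_t)$ at the random index. Then (7) and (4) yield
$$\hat y=\nabla h(g(\hat x)+b),\qquad\mathbb E\big(\|x-\hat x\|+\operatorname{stat}(\hat x,\hat y)\big)^2=O(\epsilon^2),\qquad\mathbb E\|b\|=O(\delta). \tag{11}$$

## 5. Smooth problems

**Algorithm B.** Run the tracker. At $z_t$, form estimates $(v_t,J_t)$ of $(\nabla f(z_t),\nabla g(z_t))$ as described below. Define
$$m_t(x)=\langle v_t,x-z_t\rangle+h\big(u_t+J_t(x-z_t)\big)+\frac p2\|x-z_t\|^2 .$$
Find $z_{t+1}\in X$ with
$$\operatorname{dist}\big(0,\nabla m_t(z_{t+1})+N_X(z_{t+1})\big)\le\epsilon, \tag{12}$$
and set $y_{t+1}=\nabla h(u_t+J_td_t)$. Output $(z_{t+1},y_{t+1})$ for an independent, uniformly random $t<T$.

The function $m_t$ is explicit, smooth and strongly convex. Accelerated projected gradient steps achieve (12), as in [1], with no oracle calls.

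**Gradient estimates.** Put $e_t=\|v_t-\nabla f(z_t)\|+\Lambda\|J_t-\nabla g(z_t)\|$. Then $e_t^2$ is at most $1+\Lambda^2$ times the squared Frobenius error of $(v_t,J_t)$. We arrange that
$$\sum_{t<T}\mathbb Ee_t^2\le T\epsilon^2+Z. \tag{13}$$

On $\mathcal S$, average $\lceil(1+\Lambda^2)M^2/\epsilon^2\rceil$ gradient calls at each step. This gives $\mathbb Ee_t^2\le\epsilon^2$, at total cost $O(\epsilon^{-4})$.

On $\mathcal M$, use that batch only when $t$ is a multiple of $q=\lceil1/\epsilon\rceil$. At other steps, add to $(v_{t-1},J_{t-1})$ the mean of $\lceil(1+\Lambda^2)L^2q\rceil$ two-point differences $(\hat v,\hat J)(z_t)-(\hat v,\hat J)(z_{t-1})$. Between refreshes the error is a martingale, so
$$\mathbb Ee_t^2\le\epsilon^2+\frac1q\sum_{s=q\lfloor t/q\rfloor}^{t-1}\mathbb E\|d_s\|^2 .$$
Summing gives (13). The total cost is $O(\epsilon^{-3})$. This is $O(R^{-1}\epsilon^{-2}\delta^{-2})$, because $R\le1/\epsilon$ and $\delta\le\epsilon$.

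**Analysis.** Strong convexity of $m_t$ and (12) give
$$\langle v_t,d_t\rangle+h(u_t+J_td_t)\le h(u_t)-p\|d_t\|^2+\epsilon\|d_t\| .$$
In particular $p\|d_t\|\le\|v_t\|+\Lambda\|J_t\|+\epsilon$, so $Z<\infty$ by induction.

Since $P(z_{t+1},b_t)=f(z_{t+1})+h(u_t+g(z_{t+1})-g(z_t))$, smoothness gives
$$P(z_{t+1},b_t)\le f(z_t)+\langle v_t,d_t\rangle+h(u_t+J_td_t)+e_t\|d_t\|+\frac\rho2\|d_t\|^2 .$$
Combining the last two displays and applying Young's inequality,
$$P(z_t,b_t)-P(z_{t+1},b_t)\ge\frac p2\|d_t\|^2-\frac{(e_t+\epsilon)^2}p .$$
By (5) and (13),
$$\frac p2Z-\frac2p(2T\epsilon^2+Z)\le D+Z.$$
Hence $Z\le20T\epsilon^2/p^2\le40D/p$. At the random index, both $\mathbb E\|d_t\|^2$ and $\mathbb Ee_t^2$ are therefore $O(\epsilon^2)$.

Since $\nabla m_t(z_{t+1})=v_t+J_t^\top y_{t+1}+pd_t$, condition (12) implies
$$\operatorname{stat}(z_{t+1},y_{t+1})\le\epsilon+e_t+(p+\rho)\|d_t\|.$$
Moreover, $y_{t+1}=\nabla h(g(z_{t+1})+b)$ for $b=u_t+J_td_t-g(z_{t+1})$, and
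$$\|b\|\le\|b_t\|+e_t\|d_t\|+\frac L2\|d_t\|^2 .$$
By (4), $\mathbb E\|b\|=O(\delta+\epsilon^2)=O(\delta)$. So (11) holds with $\hat x=x=z_{t+1}$ and $\hat y=y_{t+1}$.

## 6. Completing the upper bounds

**Proof of Theorem 1.** Both algorithms satisfy (11) within the stated budgets. On the event $\operatorname{stat}(\hat x,\hat y)\le M$, Lemma 4 gives $\operatorname{feas}(\hat x,\hat y)=O(\delta+\|b\|)$. The complementary event has probability $O(\epsilon^2)=O(\delta)$. Hence $\mathbb E\min\{1,\operatorname{feas}\}=O(\delta)$.

If $\|[g]_+\|\le\Delta$ on $X$, then $\operatorname{feas}\le(1+\Lambda)\Delta+2\Lambda\|b\|$ always. In that case $\mathbb E\operatorname{feas}=O(\delta)$.

Finally, replace $(\epsilon,\delta)$ by $(\epsilon/C,\delta/C)$ for a large constant $C$. This preserves the hypotheses and removes the constants from the guarantees. ∎

**Proposition 7.** On $\mathcal W$, an $(\epsilon,0)$-solution can be found with probability $2/3$ using $O(\epsilon^{-5})$ calls.

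*Proof.* Run Algorithm A with $\delta=\epsilon^2$ and $R=\lfloor1/\epsilon\rfloor$. This costs $O(\epsilon^{-5})$ calls. Let $(\tilde x,\tilde y)$ be a saddle point of the Lagrangian $\ell$ centered at the output $x$, but with $b=0$ and $\mu=0$.

The points $\hat x$ and $\tilde x$ minimize two $(p/2)$-strongly convex functions on $X$. By (2), these functions differ uniformly by at most $\omega=\Lambda\|b\|+\mu\Lambda^2/2$. Thus $\|\hat x-\tilde x\|^2\le4\omega/p$, and (11) gives $\mathbb E\|x-\tilde x\|^2=O(\epsilon^2)$. As in (7), $\operatorname{stat}(\tilde x,\tilde y)\le p\|x-\tilde x\|$.

Suppose $\operatorname{stat}(\tilde x,\tilde y)\le M$. If $\tilde x$ were infeasible, then $\tilde y=\Lambda[g(\tilde x)]_+/\|[g(\tilde x)]_+\|$. Condition (A3) would give $2M\ge\nu\Lambda=4M$, which is false. So $g(\tilde x)\le0$, and
$$\langle\tilde y,g(\tilde x)\rangle=\max_{y\in Y}\langle y,g(\tilde x)\rangle=0.$$
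Hence $\operatorname{feas}(\tilde x,\tilde y)=0$. Rescale $\epsilon$ by a constant and apply Markov's inequality. ∎

**A local error bound suffices.** Suppose $z_0$ is feasible and (A3) holds only where $\|[g(x)]_+\|\le\bar c$. Take $D=\Delta+4$. The analysis of Algorithm A holds for any $\Lambda\ge4M/\nu$. By (6), (10) and (1),
$$\mathbb EV(z_t,b_t)-\inf_Xf\le D+Z+\frac{T\epsilon^2}{2p}\le5D .$$
With (2) and (4), this gives $\mathbb E\|[g(\hat x)]_+\|\le5D/\Lambda+O(\delta)$.

Condition (A3) is used only at $\hat x$. Fix $\beta>0$ and take $\Lambda=\max\{4M/\nu,\,10D/(\beta\bar c)\}$. For small $\delta$, the point $\hat x$ lies in the region where (A3) holds with probability at least $1-\beta$. We obtain an $(\epsilon,\delta)$-solution at the rates stated for $\mathcal W$, with additional failure probability at most $\beta$. The constants now also depend on $\beta$ and $\bar c$.

## 7. Lower bounds

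Auxiliary notation in this section is independent of Sections 2–6. Two-point gradient calls are allowed throughout.

### 7.1 Hiding a chain

Let $\Sigma=\{x\in\mathbb R^n_+:\sum_jx_j\le r\}$. Each instance has a variable $x=(x_{ij})\in\Sigma^R$ and secret indices $j_1,\dots,j_R\in\{1,\dots,n\}$. Write $s_i=x_{ij_i}$.

Each call draws $\xi\in\{0,1\}$. Its mean is $\pi_0$ for a value call and $\pi_1$ for a gradient call.

Call the oracle a *$\kappa$-chain* if the following holds for each $0\le k<R$. On queries whose points satisfy $s_l\le\kappa$ for all $l>k$, the answer is given by a formula involving only the query, $\xi$, and $j_1,\dots,j_{k+\xi}$.

**Lemma 8.** Suppose the oracle is a $\kappa$-chain, $\pi_0N_0+\pi_1N_1\le R/8$, and $n\ge8Rr(2N_0+2N_1+1)/\kappa$. Then for some choice of secrets, the output satisfies $s_R\le\kappa$ with probability at least $3/4$.

*Proof.* Choose the secrets independently and uniformly. Consider a simulated run with the same budgets. Let $k$ be the number of earlier calls with $\xi=1$. While $k<R$, answer each call with the formula for $k$, whether or not its hypothesis holds. Afterwards, answer truthfully.

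In this run, whether a point is submitted while $k<l$, and the point itself if so, do not depend on $j_l$. Block $l$ of the point has at most $r/\kappa$ coordinates above $\kappa$. So a given query point, or the output, has both $k<l$ and $s_l>\kappa$ with probability at most $r/(\kappa n)$.

By a union bound, with probability at least $7/8$ this happens for no point and no $l$. The real and simulated runs then coincide.

The expected final value of $k$ is at most $\pi_0N_0+\pi_1N_1\le R/8$. So the final $k$ is less than $R$ with probability at least $7/8$. When both events hold, the output has $s_R\le\kappa$. ∎

We use two geometric facts. First, if $\operatorname{stat}\le\epsilon$ at a point with multiplier $y$, then every feasible direction $e$ of $X$ at that point satisfies
$$\langle\nabla f+\nabla g^\top y,\ e\rangle\ge-\epsilon\|e\| . \tag{14}$$

Second, if $s_i<r/2$, there is a feasible direction $e^i$ supported on block $i$ with $\|e^i\|\le\sqrt2$. Its coordinate $j_i$ is $1$. Its other coordinates are $0$ if $\sum_jx_{ij}<r$, and $-x_{ij}/(r-s_i)$ otherwise.

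### 7.2 Proof of Theorem 2(a) and (b)

Set
$$a=400\epsilon,\qquad \gamma=8(\delta+a^2),\qquad r=\frac1{aR}\ge1.$$
The hypotheses give $\gamma\le a/36$ and $\gamma\le2\cdot10^6\,\delta$. Define
$$\phi(s)=-\int_0^s\min\{a,[t-a]_+\}\,dt,\qquad\psi(s)=[4s/r-1]_+^2 .$$
Thus $\phi'\le0$ everywhere, $\phi'(s)=0$ for $s\le a$, and $\phi'(s)=-a$ for $s\ge2a$. On $[0,r]$ we have $\psi\le9$ and $0\le\psi'\le24/r$. The derivative $\psi'$ is $32/r^2$-Lipschitz.

**The instance.** The variables are $(x,w,\theta)\in X=\Sigma^R\times C$, where
$$C=\{(w,\theta)\in\mathbb R^{Rn}_+\times\mathbb R:\|w\|\le\theta\}.$$
The starting point is $0$. With $\psi_0=1$ and $\psi_i=\psi(s_i)$, let
$$f=\theta+\sum_{i=1}^R\phi(s_i),\qquad g_{ij}=c_{ij}-w_{ij},\qquad c_{ij}=\mathbf 1\{j=j_i\}\,\gamma\psi_{i-1}-ax_{ij}.$$
Moving $s_{i-1}$ a distance of order $r$ raises one hidden constraint by an amount of order $\gamma$. An algorithm must detect either this small value or its slope, which is of order $\gamma/r$.

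The constraints are convex and strictly feasible. On $X$ we have $f\ge-aRr=-1$, $\|[g]_+\|\le9\gamma\sqrt R\le1$, and $\|\nabla f\|,\|\nabla g\|\le2$. Both derivatives are $1$-Lipschitz. So (A1) holds.

For (A3), put $v=[g]_+$. The direction $e=(0,v,\|v\|)$ is feasible at every point of $X$, and $\langle\nabla g^\top v,e\rangle=-\|v\|^2$. Thus (A3) holds with constant $1/\sqrt2$.

**The oracle.** Let $\pi_0=\gamma^2$, $\pi_1=\gamma^2/r^2$, and
$$\Gamma_i=\Big[1-8\max_{l\ge i}[s_l-a]_+\Big]_+ .$$
The oracle returns exact answers with one change. In a value call, each term $\gamma\psi_{i-1}$ is multiplied by $1+\Gamma_i(\xi/\pi_0-1)$. In a gradient call, its derivative is multiplied by $1+\Gamma_i(\xi/\pi_1-1)$. The answers are unbiased.

For $i\ge2$, term $i$ and its derivative vanish unless $s_{i-1}>r/4$. In that case $\Gamma_1=\dots=\Gamma_{i-1}=0$. So at each point at most one term is noisy. The variances are therefore at most $81\gamma^2/\pi_0=81$ and $(24\gamma/r)^2/\pi_1=576$.

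Each function $\gamma\Gamma_i\psi'(s_{i-1})$ is $224\gamma/r$-Lipschitz on $X$. At any pair of points, at most two of these functions are nonzero. Hence the squared mean-square Lipschitz constant is at most $2\cdot224^2+2<320^2$. The instance belongs to $\mathcal M$.

Now suppose $s_l\le a$ for all $l>k$. Then:

- $\phi'(s_l)=0$ for $l>k$.
- The terms with $i\ge k+2$ vanish, as do their derivatives.
- $\Gamma_1,\dots,\Gamma_k$ depend only on $s_1,\dots,s_k$.
- $\Gamma_{k+1}=1$, so term $k+1$ is absent from the answer when $\xi=0$.

Thus the oracle is an $a$-chain.

**Lemma 9.** If a point of $X$ has $s_R<r/2$, then no multiplier $y\ge0$ gives both $\operatorname{stat}\le\epsilon$ and $\operatorname{feas}\le\delta$.

*Proof.* Suppose such a $y$ exists, and write $F=\nabla f+\nabla g^\top y$. The $(w,\theta)$-component of $F$ is $(-y,1)$. Apply (14) to the directions $(0,y,\|y\|)$ and $(0,-w,-\theta)$. This gives
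$$\|y\|\le2,\qquad\langle y,w\rangle\ge\theta/2. \tag{15}$$

For $j\ne j_i$ we have $|g_{ij}|=ax_{ij}+w_{ij}\ge ax_{ij}$. So whenever $s_i<r/2$,
$$\langle F,e^i\rangle\le\phi'(s_i)+2\gamma\psi'(s_i)-a\,y_{ij_i}+\beta_i, \tag{16}$$
where $\beta_i=2\sum_j|y_{ij}g_{ij}|$. Note that $\sum_i\beta_i\le2\delta$.

Let $k$ be the first index with $s_k<r/2$. Then $\psi_{k-1}\ge1$ and $\psi'(s_k)\le8$. If $s_k\ge2a$, then (16) gives
$$\langle F,e^k\rangle\le-a+16\gamma+2\delta\le-a/2,$$
which contradicts (14). Hence $s_k<2a$, and $c_{kj_k}\ge\gamma-2a^2\ge8\delta$.

Let $\alpha$ be the vector with entries $[c_{ij}]_+$, so $\|\alpha\|\ge8\delta$. Approximate feasibility gives $\|\alpha\|\le\|w\|+\delta\le\theta+\delta$. Approximate complementarity and (15) then give
$$\langle y,\alpha\rangle\ge\langle y,w\rangle-\delta\ge\frac{\|\alpha\|-3\delta}2\ge\frac{\|\alpha\|}4 .$$

Only the entries $\alpha_i:=\alpha_{ij_i}$ can be nonzero. If $\alpha_i>0$, then $s_i<9\gamma/a\le1/4$. So $e^i$ is defined and $\psi'(s_i)=0$. The direction $e=\sum_{i:\alpha_i>0}\alpha_ie^i$ is feasible and has norm at most $\sqrt2\|\alpha\|$. By (16),
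$$\langle F,e\rangle\le-a\langle y,\alpha\rangle+2\delta\|\alpha\|\le-98\,\epsilon\|\alpha\| .$$
This contradicts (14). ∎

If the output has $s_R\le a$, every point within distance $\epsilon$ of it has $s_R<r/2$. By Lemma 9, the output is then not an $(\epsilon,\delta)$-solution. Lemma 8, with $n$ large, shows that a successful algorithm must satisfy
$$\gamma^2N_0+\gamma^2a^2R^2N_1>R/8.$$
This proves (b).

For $R=1$ the only noisy term is the constant $\gamma\psi_0$. Gradient answers then do not involve $\xi$, so Lemma 8 applies with $\pi_1=0$. This gives $N_0>1/(8\gamma^2)$ and proves (a). ∎

### 7.3 Proof of Theorem 2(c)

This is essentially the bound of [11]. We include a proof within our class, where gradients must be bounded.

Take $r=a=400\epsilon$, $R=\lfloor a^{-2}\rfloor$, $X=\Sigma^R$ and $g\equiv-1$, with starting point $0$. Let $\chi$ be a nondecreasing, piecewise quadratic $C^1$ function that equals $0$ on $(-\infty,\frac14]$ and $1$ on $[\frac12,\infty)$. Choose it with $\chi'\le8$ and $|\chi''|\le64$ almost everywhere. With $s_0=a$, set
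$$f=\sum_{i=1}^Rf_i,\qquad f_i=-a\,\chi(s_{i-1}/a)\,s_i .$$
On $X$ we have $f\ge-1$, $\|\nabla f_i\|\le9a$ and $\|\nabla f\|\le9a\sqrt R\le9$. On the open box $\{|x_{ij}|<2a\}$, the Hessian in $s$ is tridiagonal with absolute row sums at most $144$. So $f$ is $144$-smooth there.

Let $q=\max\{i\ge0:s_i>a/4\}$. Then $\nabla f_i=0$ for $i\ge q+2$. With $\pi_0=0$, $\pi_1=a^2$ and $f_{R+1}=0$, the gradient oracle returns
$$\sum_{i\le q}\nabla f_i+\frac{\xi}{\pi_1}\nabla f_{q+1}.$$
This oracle is unbiased, has variance at most $81$, and is an $(a/4)$-chain. The instance belongs to $\mathcal S$.

At a point with $s_R<a/2$, let $k$ be the first index with $s_k<a/2$. Then $\langle\nabla f,e^k\rangle=\partial f/\partial s_k\le-a$, so $\operatorname{stat}>\epsilon$ by (14). Since $a/4+\epsilon<a/2$, an output with $s_R\le a/4$ is not a solution. Lemma 8 gives $N_1>R/(8a^2)\ge c\,\epsilon^{-4}$. ∎

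**Proof of Corollary 3.** For $\delta\ge\epsilon^2$, the upper bounds are Theorem 1 with $R=\lfloor1/\epsilon\rfloor$. The lower bounds are Theorem 2(b) with $R=\lfloor1/(400\epsilon)\rfloor$, together with Theorem 2(c).

For $\delta<\epsilon^2$, the upper bound is Proposition 7. The lower bound follows because every $(\epsilon,\delta)$-solution is an $(\epsilon,\epsilon^2)$-solution. ∎
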